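\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Var}{Var}

\newcommand{\Kd}[1]{K_0(\Var_{#1}^{\dim})}
\newcommand{\Ks}[1]{K_0(\Var_{#1}^{\mathrm{spr}})}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\mm}{\mathfrak{m}}

\makeatletter
\let\c@equation\c@thm
\makeatother
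\numberwithin{equation}{section}

\title[Symmetric Powers, Cones, and $\mathbb{D}$-Singularities]{Symmetric Powers, Cones, and $\mathbb{D}$-Singularities in the Graded Grothendieck Ring of Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burke showed that, in characteristic zero, the graded Grothendieck ring of varieties has rank two over the subring spanned by smooth proper varieties. He conjectured that the resulting involution $\DD$ commutes with symmetric powers and, more strongly, that symmetric powers of smooth varieties have $\DD$-singularities. We prove both conjectures. In fact, symmetric powers preserve the subring, and they preserve the class of quasi-projective varieties with $\DD$-singularities. The main tool is an exact formula for the obstruction to $\DD$-singularities at the vertex of an arbitrary weighted cone. It also gives a necessary and sufficient condition for a finite quotient of a smooth variety to have $\DD$-singularities, which we apply to reflection groups, nilpotent groups, and threefolds.
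\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero. The Grothendieck ring $K_0(\Var_k)$ does not record the dimension in which a cut-and-paste identity takes place. Its graded refinement $\Kd{k}$, due to Nicaise and Ottem \cite{NO}, does. A variety $X$ has a class $[X]_d$ in each degree $d \geq \dim X$, and only varieties of dimension at most $d$ enter the relations in degree $d$. We abbreviate $[X]_{\dim X}$ to $[X]$. This class determines the birational type of $X$.

Let $\Ks{k}$ be the subring spanned by the classes $[X]$ of smooth, proper, connected varieties, and put $\tau = [\Spec k]_1$ and $\LL = [\Aff^1]_1$. Starting from Bittner's presentation \cite{Bittner}, Burke \cite[Theorem 1.1]{Burke} proved that
\begin{align*}
    \Kd{k} = \Ks{k} \oplus \tau \cdot \Ks{k}.
\end{align*}
We write $\alpha = \pi_1(\alpha) + \tau \pi_2(\alpha)$ for the decomposition of a class. The map $\DD(\alpha) = \pi_1(\alpha) + \LL \pi_2(\alpha)$ is a ring involution.

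The ring $\Kd{k}$ also carries operations $\Sym^m$, which send $[X]_d$ to $[X^m/S_m]_{md}$. Symmetric powers of smooth varieties are usually singular, so it is not evident that the two structures are compatible. Our main result is that they are.

\begin{thm}\label{intro main}
For every $m \geq 0$, the operation $\Sym^m$ maps $\Ks{k}$ into itself, and
\begin{align*}
    \Sym^m \circ \, \DD = \DD \circ \Sym^m \qquad \text{on } \Kd{k}.
\end{align*}
\end{thm}

The second assertion is \cite[Conjecture 1.2]{Burke}. Using the Grothendieck ring of stacks, Burke proved it after inverting $\tau\LL$ and all $\LL^n - \tau^n$ \cite[Theorem 1.3]{Burke}. This localization loses information: over $\CC$, already $\LL$ is a zero divisor \cite{Borisov}.

The first assertion says that, for $X$ smooth and projective of dimension $n$, the class $[\Sym^m X]$ is an integral combination of smooth proper varieties of dimension exactly $mn$. Since $\alpha - \DD\alpha = (\tau - \LL)\pi_2(\alpha)$, this is a priori stronger than invariance under $\DD$. It implies, for instance, that Bittner's duality on $K_0(\Var_k)[\LL^{-1}]$ sends $[\Sym^m X]$ to $\LL^{-mn}[\Sym^m X]$.

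We deduce Theorem \ref{intro main} from local results, which we now describe.

\subsection{Symmetric Powers}
The decomposition above also holds for the group $\Kd{X}$ of varieties over an equidimensional base $X$. Following \cite{Burke}, one says that $X$ has \emph{$\DD$-singularities} if the class $\one_X$ of the identity map satisfies $\pi_2(\one_X) = 0$.

\begin{thm}\label{intro sym}
Let $X$ be an equidimensional quasi-projective variety and let $m \geq 1$. If $X$ has $\DD$-singularities, then so does $\Sym^m X$. The converse holds if $k$ is algebraically closed.
\end{thm}

For smooth $X$, this is \cite[Conjecture 5.24]{Burke}. That case was known for curves, for surfaces by G\"ottsche's formula \cite{Gottsche}, and in general after the above localization \cite[Theorem 5.23]{Burke}. The closest unlocalized result is due to Shein \cite{Shein}, following earlier progress by Esser and Scavia \cite{ES}. He proved that symmetric powers preserve the $\LL$-rational singularities of \cite{NS}. These are defined by a congruence modulo $\LL$, and they form a strictly larger class than $\DD$-singularities \cite[Section 5.1]{Burke}.

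\subsection{Cones}
For a point $x$ of the scheme $X$, we call the fiber of $\pi_2(\one_X)$ over $x$ the \emph{defect}
\begin{align*}
    \delta(X,x) \in \Kd{\kappa(x)}.
\end{align*}
The variety $X$ has $\DD$-singularities exactly when all its defects vanish.

A \emph{cone} over $k$ is a variety $C = \Spec R$, where $R = \bigoplus_{j \geq 0} R_j$ is graded and $R_0 = k$. We denote its vertex by $o$ and write $\PP(C) = \Proj R$.

\begin{thm}\label{intro cone}
If $C$ is a cone of pure dimension $N$, then
\begin{align*}
    \delta(C,o) = [\PP^{N-1}] - \DD[\PP(C)].
\end{align*}
\end{thm}

There is no assumption on the degrees of the generators of $R$, nor on the singularities away from the vertex. For an ordinary cone over a smooth variety, the formula follows from one blow-up; compare \cite[Example 1.9]{Burke}. In general, we apply the Bia{\l}ynicki-Birula decomposition to equivariant resolutions, which never need to be described. The result is an analogue of the contraction lemma for $\Gm$-equivariant sheaves (see \cite{Braden}). By keeping track of spaces of $\Gm$-orbits, it computes $\pi_2$ itself rather than $(\tau - \LL)\pi_2$, and this is what makes localization unnecessary.

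\subsection{Quotient Singularities}
Theorem \ref{intro cone} determines all defects of a finite quotient of a smooth variety.

\begin{thm}\label{intro quotient}
Let a finite group $G$ act on a smooth equidimensional variety $Y$. Let $y \in Y$ be a point of codimension $c$, with stabilizer $G_y$, normal space $N_y = (\mm_y/\mm_y^2)^\vee$, and image $x \in Y/G$. Then
\begin{align*}
    \delta(Y/G, x) = [\PP^{c-1}] - \DD[\PP(N_y)/G_y] \quad \text{in } \Kd{\kappa(x)}.
\end{align*}
Thus $Y/G$ has $\DD$-singularities if and only if $[\PP(N_y)/G_y] = [\PP^{c-1}]$ for every $y$.
\end{thm}

The equality in this criterion forces $\PP(N_y)/G_y$ to be rational, so it is a strong form of Noether's problem. That Noether's problem gives an obstruction modulo $\LL$ was discovered by Esser and Scavia \cite{ES}. We verify the criterion for a class of representations built from reflection groups, by extending a fibration argument of Totaro \cite[Lemma 4.4]{Gottsche}. This class covers symmetric powers, the abelian quotients of \cite[Theorem 1.10]{Burke} over fields with enough roots of unity, and the following quotients.

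\begin{thm}\label{intro reflection}
Let $W \subset GL(V)$ be a finite group generated by pseudo-reflections. Then $(V^{\oplus a} \oplus (V^\vee)^{\oplus b})/W$ has $\DD$-singularities for all $a, b \geq 0$.
\end{thm}

The criterion also shows where such results stop.

\begin{thm}\label{intro sharp}
Let $k = \CC$ and let $G$ be a finite group.
\begin{enumerate}
    \item If $G$ acts on a smooth variety $Y$ of pure dimension at most three, then $Y/G$ has $\DD$-singularities. This can fail in dimension four.
    \item If $G$ has a nonabelian Sylow subgroup, then it has a linear representation $U$ such that $U/G$ does not have $\DD$-singularities.
\end{enumerate}
In particular, a nilpotent group $G$ is abelian if and only if all quotients of smooth equidimensional varieties by $G$ have $\DD$-singularities.
\end{thm}

\section{Graded Grothendieck Groups}

\subsection{Preliminaries}
All fields have characteristic zero. A variety is a reduced separated scheme of finite type over a field, not necessarily irreducible. Subschemes and fibers carry their reduced structure. Points need not be closed, and $\kappa(x)$ is the residue field of $x$. Whenever we form the quotient by a finite group, we assume that each orbit lies in an affine open subset. This is automatic for quasi-projective varieties.

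Let $S$ be a variety over $k$. The degree $d$ part of $\Kd{S}$ has a generator $[Y]_d = [Y \to S]_d$ for each isomorphism class of varieties $Y$ over $S$ with $\dim Y \leq d$. The relations are $[Y]_d = [Z]_d + [Y - Z]_d$ for $Z \subset Y$ closed. The polynomial ring $\ZZ[\tau, \LL]$ acts by
\begin{align*}
    \tau [Y]_d = [Y]_{d+1}, \qquad \LL [Y]_d = [Y \times \Aff^1]_{d+1}.
\end{align*}
We identify $[\PP^n]$ with the polynomial $\tau^n + \tau^{n-1}\LL + \ldots + \LL^n$, and we set $[\PP^{-1}] = 0$. Note that we grade by absolute dimension. For equidimensional $S$, this differs from the grading of \cite{Burke} by a shift of $\dim S$.

We will repeatedly use spreading out. Finitely many varieties, closed embeddings, and isomorphisms over the function field of an irreducible variety $B$ extend over a dense open subset of $B$. After shrinking this subset, no fiber has larger dimension than the generic one.

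If $x \in S$ and $\kappa(x)$ has transcendence degree $e$ over $k$, there is a $\ZZ[\tau,\LL]$-linear map
\begin{align*}
    x^*: \Kd{S} \rightarrow \Kd{\kappa(x)}, \qquad [Y]_d \mapsto [Y_x]_{d-e}.
\end{align*}

\begin{lem}[{cf.\ \cite[Lemma 5.19]{Burke}}]\label{pointwise}
If $\alpha \in \Kd{S}$ satisfies $x^*\alpha = 0$ for all $x \in S$, then $\alpha = 0$.
\end{lem}

\begin{proof}
Let $\eta$ be a generic point of $S$. The identity $\eta^*\alpha = 0$ follows from finitely many relations. Spreading them out, we see that $\alpha$ vanishes over an open neighborhood $U$ of $\eta$. Since $\Kd{S} = \Kd{U} \oplus \Kd{S-U}$, we conclude by noetherian induction.
\end{proof}

\subsection{Involution}
Let $\Ks{S}$ be the subgroup of $\Kd{S}$ spanned by the classes $[Y] = [Y]_{\dim Y}$, where $Y$ is connected, smooth over $k$, and proper over $S$. It is a module over $\Lambda = \ZZ[\tau + \LL, \tau\LL]$, because $\tau + \LL = [\PP^1]$ and $\tau\LL = [\PP^1 \times \PP^1] - [\PP^2]$. These subgroups are preserved by proper pushforward. We rely on the following structure theorem.

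\begin{thm}[{\cite[Theorem 2.6]{Burke}}]\label{structure}
For an equidimensional variety $S$, the natural map $\Ks{S} \otimes_\Lambda \ZZ[\tau, \LL] \to \Kd{S}$ is an isomorphism. Equivalently,
\begin{align*}
    \Kd{S} = \Ks{S} \oplus \tau \cdot \Ks{S}.
\end{align*}
\end{thm}

Define $\pi_1$, $\pi_2$, and $\DD$ on $\Kd{S}$ as in the introduction. For $f \in \ZZ[\tau, \LL]$ and $\beta \in \Ks{S}$, we have
\begin{align}\label{divided difference}
    \DD(f\beta) = f(\LL, \tau) \cdot \beta, \qquad \pi_2(f \beta) = \frac{f(\tau, \LL) - f(\LL, \tau)}{\tau - \LL} \cdot \beta,
\end{align}
as one sees by writing $f = f_1 + \tau f_2$ with $f_1, f_2 \in \Lambda$. The division takes place in the polynomial ring. For example, $\pi_2(\tau^e \beta) = [\PP^{e-1}]\beta$ for $e \geq 0$.

\subsection{Local Defects}
Let $X$ be an equidimensional variety, and let $\one_X = [X \to X]$ be the class of the identity.

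\begin{defn}
The \emph{defect} of $X$ at a point $x$ is $\delta(X,x) = x^*\pi_2(\one_X)$.
\end{defn}

By Lemma \ref{pointwise}, $X$ has $\DD$-singularities if and only if $\delta(X,x) = 0$ for all $x \in X$.

\begin{lem}\label{invariance}
Let $x \in X$ be a point.
\begin{enumerate}
    \item Let $X' \to X$ be a smooth morphism of relative dimension $r$, and let $x'$ be a generic point of the fiber over $x$. Then $\delta(X',x')$ is obtained from $\delta(X,x)$ by extension of scalars to $\kappa(x')$.
    \item Let $X \to B$ be a morphism to an irreducible variety with function field $F$, and suppose $x$ lies in the generic fiber $X_F$. Then $\delta(X,x) = \delta(X_F,x)$, where the right side is computed over the ground field $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the pullbacks $[Y]_d \mapsto [Y \times_X X']_{d+r}$ and $[Y]_d \mapsto [Y_F]_{d - \dim B}$. Each commutes with $\tau$ and preserves the class of the identity. Each also preserves the smooth and proper subgroup; in the second case, this is because a regular variety over $F$ is smooth. Hence both commute with $\pi_2$. Now take fibers at $x'$ and $x$, respectively.
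\end{proof}

In particular, the defect is Zariski local and vanishes at smooth points. It is also preserved by any morphism inducing an isomorphism of the completed local rings at the points in question, since such a morphism is \'etale there with trivial residue extension.

\section{Cones}

In this section we prove Theorem \ref{intro cone}. We first attach to any $\Gm$-variety a class which plays the role of its space of one-dimensional orbits.

\subsection{Orbit Classes}
Let $T$ be a split torus. Call a $T$-variety \emph{elementary} if it is isomorphic to $B \times T'$, where $T$ acts trivially on $B$ and by translation on a quotient torus $T'$ of $T$. The following fact is standard.

\begin{lem}\label{elementary}
Every $T$-variety has a finite partition into invariant, locally closed, elementary subvarieties.
\end{lem}

\begin{proof}
By noetherian induction, it is enough to find one nonempty invariant open subset which is elementary. Over $\overline{k}$, the smooth locus is covered by invariant affine open subsets \cite{Sumihiro}, so there is a dense one. Intersecting its Galois conjugates and passing to a component, we obtain an integral invariant open subset $\Spec A$ over $k$.

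The domain $A$ is graded by the character lattice of $T$. Invert a finite set of nonzero homogeneous generators of $A$. The weights which occur now form a sublattice, and each is the weight of a homogeneous unit. Choose homogeneous units $u_1, \ldots, u_s$ whose weights form a basis of this sublattice. Then $A = A_0[u_1^{\pm 1}, \ldots, u_s^{\pm 1}]$.
\end{proof}

\begin{defn}
Let $Z$ be a $\Gm$-variety of dimension at most $d$. Partition the complement of the fixed locus into elementary subvarieties $B_i \times T_i$, so that each $T_i$ has dimension one. The \emph{orbit class} of $Z$ is
\begin{align*}
    Q_d(Z) = \sum_i [B_i]_{d-1} \in \Kd{k}.
\end{align*}
\end{defn}

An invariant locally closed subvariety of $B_i \times T_i$ has the form $B' \times T_i$, and it determines $B'$ as its categorical quotient. Intersecting two partitions therefore shows that $Q_d(Z)$ is well-defined. It is additive under partitions of $Z$ into invariant subvarieties, and $Q_{d+1}(Z) = \tau Q_d(Z)$. If $\Gm$ acts through a cocharacter $\lambda$ of a larger torus, we write $Q_d^\lambda(Z)$.

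We let $\Gm$ act on a cone through its grading, so that every point tends to the vertex as $t \to 0$.

\begin{lem}\label{orbit class}
Orbit classes have the following properties.
\begin{enumerate}
    \item If $C$ is a cone of dimension at most $d$, then $Q_d(C) = [\PP(C)]_{d-1}$.
    \item Let a split torus $T$ act on $Z$, and let $\lambda$ and $\mu$ be cocharacters of $T$ with no fixed points on $Z$. Then $Q_d^\lambda(Z) = Q_d^\mu(Z)$.
    \item Let $Z \to B$ be a $\Gm$-invariant morphism, with $\dim B \leq b$. Suppose the fiber over each $x \in B$ is equivariantly isomorphic to $\Aff^s_{\kappa(x)}$, with a linear action whose weights are all nonzero. Then
    \begin{align*}
        [Z]_{b+s} = \LL^s [B]_b, \qquad Q_{b+s}(Z) = [\PP^{s-1}] [B]_b.
    \end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $C = \Spec R$ and assume $C \neq \{o\}$. In the proof of Lemma \ref{elementary}, we may take the elementary open subset to be $\Spec R_f$, with $f$ homogeneous of positive degree. Its quotient is the open subset $D_+(f)$ of $\Proj R$. Its complement is a smaller cone, so noetherian induction applies.

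For (2), Lemma \ref{elementary} reduces us to $Z = B \times T'$. Let $s = \dim T'$. The cocharacter of $T'$ induced by $\lambda$ is a nonzero multiple of a primitive one. We may therefore write $T' = \Gm^{s-1} \times \Gm$, with $\lambda$ acting only on the last factor. Thus $Q_d^\lambda(Z) = [B \times \Gm^{s-1}]_{d-1}$, and the same holds for $\mu$.

For (3), spreading out and noetherian induction reduce us to $Z = B \times \Aff^s$, with a diagonal action on $\Aff^s$. The first identity is then clear. For the second, apply (2) to the action of $\Gm^s$ on $B \times (\Aff^s - \{0\})$. This lets us assume that all weights equal one, in which case the orbit class is that of $B \times \PP^{s-1}$.
\end{proof}

\subsection{Smooth Varieties over a Cone}
We use the Bia{\l}ynicki-Birula decomposition in the following form. See \cite[Theorem 4.1]{BB}, and \cite{Hesselink} or \cite[Theorem 13.47]{Milne} for arbitrary ground fields.

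\begin{thm}\label{BB}
Let $Z$ be a smooth quasi-projective $\Gm$-variety. Then the fixed locus is smooth. Let $F$ be one of its connected components, and let $N_F^+$ and $N_F^-$ be the parts of the normal bundle of positive and negative weight. The points whose limit as $t \to 0$ (resp.\ $t \to \infty$) exists and lies in $F$ form a locally closed subvariety $Z_F^+$ (resp.\ $Z_F^-$). Zariski locally on $F$, the limit map $Z_F^\pm \to F$ is equivariantly isomorphic to $N_F^\pm \to F$.
\end{thm}

For a variety $Z$ over a cone, we denote the fiber over the vertex by $Z_o$. The two decompositions in the next proof are familiar from the study of semiprojective varieties and their cores \cite{HRV} and of quotients by $\CC^*$ \cite{BBS}. Our observation is that their difference computes $\pi_2$.

\begin{prop}\label{key}
Let $Z$ be a smooth connected $\Gm$-variety of dimension $n$, with an equivariant projective morphism to a cone $C$. Then
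\begin{align*}
    \pi_2 \big( [Z_o]_n \big) = Q_n(Z - Z_o) \quad \text{in } \Kd{k}.
\end{align*}
\end{prop}

\begin{proof}
The vertex is the only fixed point of $C$, so the fixed locus of $Z$ is closed in the projective variety $Z_o$. Each fixed component $F$ is thus smooth and projective, and $[F] \in \Ks{k}$. Let $a_F$ and $b_F$ be the ranks of $N_F^+$ and $N_F^-$, so that $n = \dim F + a_F + b_F$.

Every point of $C$ has a limit as $t \to 0$, and only the vertex has a limit as $t \to \infty$. By the valuative criterion of properness,
\begin{align*}
    Z = \coprod_F Z_F^+, \qquad Z_o = \coprod_F Z_F^-.
\end{align*}
Theorem \ref{BB} and Lemma \ref{orbit class}(3) now give
\begin{align*}
    [Z_o]_n &= \sum_F \tau^{a_F} \LL^{b_F} [F], \\
    Q_n(Z) - Q_n(Z_o) &= \sum_F \big( \tau^{b_F} [\PP^{a_F - 1}] - \tau^{a_F} [\PP^{b_F - 1}] \big) [F].
\end{align*}
We conclude by \eqref{divided difference} and the polynomial identity
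\begin{align*}
    \frac{\tau^a \LL^b - \LL^a \tau^b}{\tau - \LL} = \tau^b \cdot \frac{\tau^a - \LL^a}{\tau - \LL} - \tau^a \cdot \frac{\tau^b - \LL^b}{\tau - \LL}. \tag*{\qedhere}
\end{align*}
\end{proof}

\subsection{The Defect at the Vertex}

\begin{proof}[Proof of Theorem \ref{intro cone}]
For a $\Gm$-variety $Z$ of dimension at most $N$ with an equivariant morphism to $C$, set
\begin{align*}
    \Phi(Z) = o^*\pi_2 \big( [Z \to C]_N \big) - \pi_2 \big( [Z_o]_N \big) + \DD \, Q_N(Z - Z_o).
\end{align*}
The first projection $\pi_2$ is taken over $C$, and the second over $k$. All three terms are additive under partitions of $Z$ into invariant subvarieties. We claim that $\Phi(Z) = 0$ whenever $Z$ is projective over $C$.

First suppose that $Z$ is smooth and connected, of dimension $n = N - e$. Write $[Z_o]_n = \beta + \tau\gamma$ with $\beta, \gamma \in \Ks{k}$. By Proposition \ref{key}, $Q_N(Z - Z_o) = \tau^e\gamma$. Since $[Z \to C]_n \in \Ks{C}$, formula \eqref{divided difference} gives
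\begin{align*}
    \Phi(Z) &= [\PP^{e-1}](\beta + \tau\gamma) - \big( [\PP^{e-1}]\beta + [\PP^e]\gamma \big) + \LL^e\gamma \\
    &= \big( \tau[\PP^{e-1}] + \LL^e - [\PP^e] \big) \gamma = 0.
\end{align*}

In general, we induct on $\dim Z$. Let $\widetilde{Z}$ be the disjoint union of equivariant projective resolutions of the irreducible components of $Z$. These exist by functorial resolution of singularities \cite[Theorem 3.36 and Proposition 3.9.1]{Kollar}. There are invariant closed subvarieties $E \subset Z$ and $\widetilde{E} \subset \widetilde{Z}$, of dimension less than $\dim Z$, such that $\widetilde{Z} - \widetilde{E} \to Z - E$ is an isomorphism. Both are projective over $C$. Therefore
\begin{align*}
    \Phi(Z) = \Phi(\widetilde{Z}) - \Phi(\widetilde{E}) + \Phi(E) = 0,
\end{align*}
which proves the claim.

Finally, take $Z = C$. Using $\pi_2(\tau^N) = [\PP^{N-1}]$ and Lemma \ref{orbit class}(1), we obtain $0 = \delta(C,o) - [\PP^{N-1}] + \DD[\PP(C)]$.
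\end{proof}

Since $\DD$ is an involution fixing $[\PP^{N-1}]$, we have $\delta(C,o) = 0$ if and only if $[\PP(C)] = [\PP^{N-1}]$. In that case $\PP(C)$ is rational, because the relations in degree $N-1$ preserve the formal sum of the birational types of the components of dimension $N-1$.

\begin{exmp}
The involution is needed in the formula. Let $C = (x_1x_2 = 0) \subset \Aff^3$, with normalization $\widetilde{C}$ and singular line $\ell$. Then $\one_C = [\widetilde{C}] - \tau[\ell]$, so $\delta(C,o) = -\tau$. On the other hand, $[\PP(C)] = 2\LL + \tau$, and indeed $[\PP^1] - \DD[\PP(C)] = -\tau$.
\end{exmp}

\begin{exmp}
Simplicial toric varieties have $\DD$-singularities \cite[Proposition 5.15]{Burke}. Let us prove the converse. Let $X$ be a toric variety, and let $x$ be the generic point of the orbit attached to a polyhedral cone of dimension $c \geq 2$ with $r$ rays. By Lemma \ref{invariance}, $\delta(X,x) = \delta(C,o)$, where $C$ is the corresponding $c$-dimensional affine toric variety over $\kappa(x)$, graded by an interior cocharacter. Summing over torus orbits, we find that $[\PP(C)]$ is a polynomial
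\begin{align*}
    (\LL - \tau)^{c-1} + r\tau(\LL - \tau)^{c-2} + \tau^2(\cdots).
\end{align*}
The coefficient of $\tau\LL^{c-2}$ is $r - c + 1$. Distinct polynomials in $\tau$ and $\LL$ define distinct classes, as one sees from virtual Poincar\'e polynomials. So $\delta(X,x) = 0$ forces $r = c$.
\end{exmp}

\section{Quotient Singularities}

\subsection{Linearization}
Because we work with all points of a scheme, stabilizers act on residue fields, and we need semilinear representations.

Let a finite group $G$ act on a field $K'$, with fixed field $K$. The kernel $I$ of the action is the \emph{inertia group}. A \emph{semilinear representation} of $G$ is a finite-dimensional $K'$-vector space $V$ with an additive action such that $g(av) = g(a)g(v)$ for $a \in K'$. We view $V$ as an affine space over $K'$, and hence as a variety over $K$. Then $V/G = \Spec K'[V]^G$ is a cone over $K$ of dimension $\dim V$, and $\PP(V/G) = \PP(V)/G$. Galois descent for $K'/K$ gives
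\begin{align}\label{descent}
    K'[V]^G \otimes_K K' = K'[V]^I.
\end{align}

Now let $G$ act on a variety $Y$, and let $y \in Y$ have image $x \in Y/G$. The stabilizer $G_y$ acts on $\kappa(y)$ with fixed field $\kappa(x)$; we denote the inertia group by $I_y$. The group $G$ permutes the points over $x$ transitively, and taking invariants commutes with flat base change. Hence
\begin{align}\label{completion}
    \widehat{\mathcal{O}}_{Y/G,x} = \big( \widehat{\mathcal{O}}_{Y,y} \big)^{G_y}.
\end{align}

\begin{proof}[Proof of Theorem \ref{intro quotient}]
By Theorem \ref{intro cone} over the field $\kappa(x)$, it suffices to show that $\delta(Y/G,x) = \delta(N_y/G_y, o)$. By \eqref{completion}, the map $Y/G_y \to Y/G$ induces an isomorphism of completed local rings at the images of $y$. Using Lemma \ref{invariance}(1), we may thus assume that $G = G_y$ and that $Y$ is affine.

\textit{Step 1:} We reduce to the case where $y$ is closed. Choose regular functions on $Y/G$ whose values at $x$ form a transcendence basis of $\kappa(x)$ over $k$. They define a morphism $Y/G \to \Aff^e$ sending $x$ to the generic point $\Spec F$. The generic fiber $Y_F$ is a smooth $G$-variety over $F$ with quotient $(Y/G)_F$, and $y$ is a closed point of $Y_F$ with the same local ring as before. By Lemma \ref{invariance}(2), we may replace $k$ by $F$ and $Y$ by $Y_F$.

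\textit{Step 2:} We compare $Y$ with $N_y$. Put $K' = \kappa(y)$, and let $G$ act diagonally on $Y' = Y \times_k \Spec K'$. The tautological $K'$-point $y'$ of $Y'$ has stabilizer $G$. The projection $Y' \to Y$ is equivariant and induces an isomorphism of completed local rings at $y'$ and $y$.

Let $\mm \subset \mathcal{O}(Y')$ be the ideal of $y'$, so that $\mm/\mm^2 = N_y^\vee$. Choose a $K'$-linear section $s$ of $\mm \to \mm/\mm^2$. The average $|G|^{-1}\sum_{g \in G} g s g^{-1}$ is again a $K'$-linear section, and it is equivariant. It defines an equivariant morphism $Y' \to N_y$ sending $y'$ to the origin. As $Y'$ is smooth, this morphism also induces an isomorphism of completed local rings.

By \eqref{completion} and Lemma \ref{invariance}(1), the two maps $Y/G \leftarrow Y'/G \rightarrow N_y/G$ identify the defects at the images of $y'$. Finally, Lemma \ref{invariance}(2) with $B = \Spec \kappa(x)$ shows that the defect of $N_y/G$ is the same over $k$ and over $\kappa(x)$.
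\end{proof}

\subsection{Representations of Reflection Type}
We say that a finite group acts on a vector space \emph{by reflections} if its image is generated by pseudo-reflections. The image may be trivial. By the Chevalley--Shephard--Todd theorem \cite[Ch.\ V, \S 5]{Bourbaki}, the ring of invariants of such an action is a polynomial ring on homogeneous generators.

\begin{defn}\label{reflection type}
A semilinear representation $V$ of $G$ over $K'$ is \emph{of reflection type} if it is a direct sum $V_1 \oplus \ldots \oplus V_r$ of $G$-stable subspaces with the following property. For every $j$, every field extension $E/K'$, and every vector
\begin{align*}
    v \in (V_1 \oplus \ldots \oplus V_{j-1}) \otimes_{K'} E,
\end{align*}
the stabilizer of $v$ in the inertia group $I$ acts on $V_j$ by reflections.
\end{defn}

\begin{prop}\label{projective class}
If $V$ is of reflection type and has dimension $n$, then
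\begin{align*}
    [V/G] = \LL^n \quad \text{and} \quad [\PP(V)/G] = [\PP^{n-1}] \quad \text{in } \Kd{K}.
\end{align*}
\end{prop}

\begin{proof}
We induct on $r$, the case $r = 0$ being trivial. Write $V = V' \oplus V_r$, where $V' = V_1 \oplus \ldots \oplus V_{r-1}$, and let $s = \dim V_r$. The torus $\Gm^2$ acts on $V/G$ by scaling the two summands. Let $\lambda$ be the diagonal cocharacter, and let $\mu$ be the one which scales only $V_r$. The projection $f: V/G \to V'/G$ is $\mu$-invariant.

\textit{Step 1:} We show that each fiber of $f$ is an affine space of dimension $s$, on which $\mu$ acts linearly with positive weights.

Let $x \in V'/G$. Choose a point $v \in V'$ over $x$, with residue field $E$, stabilizer $H \subset G$, and inertia group $J \subset H$. Since $E$ contains $K'$, the group $J$ is the stabilizer in $I$ of the tautological vector in $V' \otimes_{K'} E$. It therefore acts on $V_r$ by reflections.

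In characteristic zero, taking invariants under a finite group commutes with base change and with passing to the reduction. So the coordinate ring of the reduced fiber $f^{-1}(x)$ is the graded $\kappa(x)$-algebra $R = E[V_r]^H$. By \eqref{descent}, $R \otimes_{\kappa(x)} E = E[V_r]^J$, which is a graded polynomial ring in $s$ variables. Thus $R$ has Krull dimension $s$, and $R_+/R_+^2$ has dimension $s$ over $\kappa(x)$. Lifting a homogeneous basis of $R_+/R_+^2$ gives $s$ homogeneous generators of $R$, which must be algebraically independent.

\textit{Step 2:} We compute the two classes. By Step 1, Lemma \ref{orbit class}(3), and induction,
\begin{align*}
    [V/G] = \LL^s [V'/G] = \LL^n, \qquad Q_n^\mu(V/G) = [\PP^{s-1}] \, \LL^{n-s}.
\end{align*}
The fixed locus of $\mu$ is the closed subvariety $V'/G$ of $V/G$. On its complement $Z$, neither $\lambda$ nor $\mu$ has a fixed point. Hence $Q_n^\lambda(Z) = Q_n^\mu(Z) = Q_n^\mu(V/G)$ by Lemma \ref{orbit class}(2). Using Lemma \ref{orbit class}(1) and induction again, we conclude that
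\begin{align*}
    [\PP(V)/G] &= Q_n^\lambda(V'/G) + Q_n^\lambda(Z) \\
    &= \tau^s [\PP^{n-s-1}] + [\PP^{s-1}] \, \LL^{n-s} = [\PP^{n-1}]. \qedhere
\end{align*}
\end{proof}

In practice, tangent spaces are easier to decompose than normal spaces. For a point $y$ of a smooth $G$-variety $Y$, let $T_y$ be the fiber of the tangent bundle at $y$. It is a semilinear representation of $G_y$ over $\kappa(y)$.

\begin{thm}\label{reflection criterion}
Let a finite group $G$ act on a smooth equidimensional variety $Y$. If $T_y$ is of reflection type for every $y \in Y$, then $Y/G$ has $\DD$-singularities.
\end{thm}

\begin{proof}
By Theorem \ref{intro quotient} and Proposition \ref{projective class}, it suffices to show that each $N_y$ is of reflection type. Every semilinear representation $V$ of $G_y$ splits as $V^{I_y} \oplus \overline{V}$, where $\overline{V}$ is the kernel of averaging over $I_y$. Both summands are $G_y$-stable, and $V \mapsto \overline{V}$ is an exact functor. There is an equivariant exact sequence
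\begin{align*}
    0 \rightarrow \Omega_{\kappa(y)/k}^\vee \rightarrow T_y \rightarrow N_y \rightarrow 0,
\end{align*}
and $I_y$ acts trivially on its first term. So if $T_y = V_1 \oplus \ldots \oplus V_r$ is as in Definition \ref{reflection type}, then
\begin{align*}
    N_y \cong \overline{V}_1 \oplus \ldots \oplus \overline{V}_r \oplus N_y^{I_y}.
\end{align*}
A subgroup of $I_y$ acting by reflections on $V_j$ also acts by reflections on $\overline{V}_j$, and every subgroup acts trivially on the last summand. Hence this decomposition satisfies Definition \ref{reflection type} as well.
\end{proof}

\subsection{Applications}
We postpone symmetric powers to Section \ref{sym section}, which does not depend on this subsection.

\begin{proof}[Proof of Theorem \ref{intro reflection}]
At any point $y$, the space $T_y$ is a direct sum of copies of $V \otimes \kappa(y)$ and $V^\vee \otimes \kappa(y)$. The inertia group $I_y$ is the stabilizer of the tautological $\kappa(y)$-valued point. Each group occurring in Definition \ref{reflection type} is thus the common stabilizer in $W$ of finitely many vectors and covectors over an extension of $k$.

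Steinberg's theorem \cite[Theorem 1.5]{Steinberg} says that the stabilizer of a vector in a finite group generated by pseudo-reflections is again generated by pseudo-reflections. It is stated over $\CC$, and follows for any field of characteristic zero by embedding a finitely generated subfield in $\CC$. An element is a pseudo-reflection on $V$ if and only if it is one on $V^\vee$. Applying the theorem repeatedly, we see that $T_y$ is of reflection type, and Theorem \ref{reflection criterion} applies.
\end{proof}

\begin{exmp}\label{abelian}
Let $G$ be abelian of exponent $e$, and suppose $k$ contains the $e$th roots of unity. We recover Burke's theorem that $Y/G$ has $\DD$-singularities for smooth $Y$. Indeed, $T_y$ is the direct sum of the eigenspaces of $I_y$, and these are $G_y$-stable. Given one of them, extend its character to $\chi: G_y \to k^\times$. After twisting by $\chi^{-1}$, the action on the eigenspace factors through the Galois group $G_y/I_y$, so it has an invariant basis. Therefore $T_y$ is a direct sum of $G_y$-stable lines. Any finite group acts on a line by reflections, so Theorem \ref{reflection criterion} applies.
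\end{exmp}

\begin{rmk}
Let $V \neq 0$ be a linear representation of $G$ over $k$ such that $V/G$ has $\DD$-singularities. By Theorem \ref{intro cone}, $\PP(V)/G$ is rational. Hence so is $V/G$, which is birational to $(\PP(V)/G) \times \Gm$. Saltman \cite{Saltman} found permutation groups $G \subset S_m$ for which $\CC^m/G$ is not rational, so $S_m$ cannot be replaced by an arbitrary subgroup in Theorem \ref{intro sym}. Likewise, Swan \cite{Swan} showed that the quotient of $\Aff^{47}_{\mathbb{Q}}$ by the cyclic permutation of coordinates is not rational. Thus some hypothesis on $k$ is necessary in Example \ref{abelian}. The proof of \cite[Theorem 1.10]{Burke} uses one implicitly when it diagonalizes the action.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{intro sharp}]
\textit{Step 1:} We check the criterion of Theorem \ref{intro quotient} when $\dim Y \leq 3$. Put $P = \PP(N_y)/G_y$. If $c \leq 1$, then $P$ is empty or equal to $\Spec \kappa(x)$, as required. If $c = 2$, then $P$ is a smooth conic by \eqref{descent}. Since $\kappa(x)$ has transcendence degree at most one over $\CC$, Tsen's theorem gives $P \cong \PP^1$.

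If $c = 3$, then $P$ is a finite quotient of $\PP^2_\CC$. Its minimal resolution is rational by Castelnuovo's theorem, and so it is connected to $\PP^2$ by blow-ups and blow-downs of points. Each of these changes the class by $\pm\tau\LL$. The exceptional fibers of the resolution are trees of smooth rational curves, so contracting them also changes the class by a multiple of $\tau\LL$. Thus $[P] = [\PP^2] + a\tau\LL$ for some integer $a$. As $P$ has the rational cohomology of $\PP^2$, comparing Euler characteristics gives $a = 0$.

\textit{Step 2:} We prove (2). In a nonabelian Sylow subgroup, choose a noncentral element of the second center, and an element which does not commute with it. They generate a nonabelian group $H$ such that $H/Z(H)$ is abelian on two generators. Let $H$ act on $\Aff^2$ through a faithful diagonal representation of $H/Z(H)$. Let $V$ be an irreducible representation of $H$ with $\dim V > 1$.

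There is no $H$-equivariant rational map $\Aff^2 \dashrightarrow \PP(V)$. Such a map would be defined at the generic point of a coordinate axis, and would therefore induce an equivariant morphism from that axis to $\PP(V)$. The image of the origin would be an $H$-stable line in $V$.

Embed the affine $G$-variety $G \times^H \Aff^2$ as a closed invariant subvariety of a representation $U_0$, and set $U = U_0 \oplus \CC[G]$. Let $y \in U$ be the generic point of the component $\Aff^2 \subset U_0$ corresponding to the identity coset, and let $x$ be its image in $U/G$. Then $G_y = H$ and $I_y = Z(H)$. The normal space $N_y$ surjects equivariantly onto $\CC[G] \otimes \kappa(y)$, and hence onto $V \otimes \kappa(y)$. We obtain a rational map
\begin{align*}
    \PP(N_y)/H \dashrightarrow \PP(V \otimes \kappa(y))/H
\end{align*}
over $\kappa(x)$. If $U/G$ had $\DD$-singularities, the source would be rational by Theorem \ref{intro quotient}, and the target would have a $\kappa(x)$-point. But $Z(H)$ acts trivially on $\PP(V)$. By \eqref{descent}, such a point is an $H$-invariant $\kappa(y)$-point of $\PP(V)$, that is, an equivariant rational map $\Aff^2 \dashrightarrow \PP(V)$. This contradiction proves (2).

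When $G = H$ is the quaternion group of order eight, the same argument applies to the four-dimensional representation $U = \Aff^2 \oplus V$. This completes the proof of (1). The last assertion follows from (2) and Example \ref{abelian}, since a nilpotent group is the product of its Sylow subgroups.
\end{proof}

\section{Symmetric Powers}\label{sym section}

\subsection{Smooth Varieties}

\begin{thm}[{cf.\ Theorem \ref{intro sym}}]\label{smooth sym}
Let $X$ be a smooth variety of pure dimension $n$. Then $\Sym^m X$ has $\DD$-singularities whenever it exists as a variety, and in particular when $X$ is quasi-projective.
\end{thm}

\begin{proof}
We apply Theorem \ref{reflection criterion} to $G = S_m$ acting on $X^m$. Let $y \in X^m$, and let $z_1, \ldots, z_m \in X$ be its projections. For each point $z$ of the finite set $\{z_1, \ldots, z_m\}$, choose a frame $\xi_{z,1}, \ldots, \xi_{z,n}$ of the tangent bundle of $X$ near $z$. Let $e_{ij} \in T_y$ be the value at $y$ of the vector field $\xi_{z_i,j}$ placed in the $i$th factor. The $e_{ij}$ form a basis of $T_y$.

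If $g \in G_y$, then $z_{g(i)} = z_i$ for all $i$, and so $g(e_{ij}) = e_{g(i)j}$. Hence
\begin{align*}
    T_y = V_1 \oplus \ldots \oplus V_n, \qquad V_j = \langle e_{1j}, \ldots, e_{mj} \rangle,
\end{align*}
is a decomposition into $G_y$-stable copies of the permutation representation.

The inertia group $I_y$ consists of the permutations fixing the tautological tuple in $X(\kappa(y))^m$. It is therefore the group of all permutations which preserve each block of some partition of $\{1, \ldots, m\}$. The stabilizer in $I_y$ of finitely many vectors of the permutation representation has the same form, for a finer partition. Such a group is generated by transpositions, which act on each $V_j$ as reflections. Thus $T_y$ is of reflection type.
\end{proof}

\subsection{\texorpdfstring{$\lambda$}{Lambda}-Structures}
We prove Theorem \ref{intro main} over a base. The relative operations below are a graded version of those used by Shein \cite[Section 2]{Shein}.

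Let $S$ be an equidimensional quasi-projective variety, and set
\begin{align*}
    \mathcal{A} = \prod_{m \geq 0} \Kd{\Sym^m S} \, t^m, \qquad \mathcal{A}^{\mathrm{spr}} = \prod_{m \geq 0} \Ks{\Sym^m S} \, t^m.
\end{align*}
Exterior product, followed by pushforward along $\Sym^i S \times \Sym^j S \to \Sym^{i+j} S$, makes $\mathcal{A}$ a commutative $\ZZ[\tau, \LL]$-algebra. These addition maps are finite, so $\mathcal{A}^{\mathrm{spr}}$ is a subring. Its elements with constant term one form a multiplicative group. By Theorem \ref{structure}, $\mathcal{A} = \mathcal{A}^{\mathrm{spr}} \otimes_\Lambda \ZZ[\tau, \LL]$. Hence $\DD$, applied to each coefficient, is a ring automorphism of $\mathcal{A}$.

The group $\Kd{S}$ is unchanged if we allow only quasi-projective varieties in its presentation. If $Z \subset Y$ is closed, then $\Sym^m Y$ is partitioned by the varieties $\Sym^i Z \times \Sym^{m-i}(Y - Z)$. There is thus a homomorphism
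\begin{align*}
    \lambda_t: \Kd{S} \rightarrow \mathcal{A}^\times, \qquad [Y]_d \mapsto \sum_{m \geq 0} [\Sym^m Y \to \Sym^m S]_{md} \, t^m,
\end{align*}
from the additive group to the multiplicative group. We write $\Sym^m(\alpha)$ for the coefficient of $t^m$ in $\lambda_t(\alpha)$. For $S = \Spec k$, these are the operations of the introduction. We have
\begin{align}\label{linearity}
    \lambda_t(\tau\alpha) = \lambda_{\tau t}(\alpha), \qquad \lambda_t(\LL\alpha) = \lambda_{\LL t}(\alpha).
\end{align}
It suffices to check this on generators, where the first identity is immediate. The second holds because $\Sym^m(Y \times \Aff^1) \to \Sym^m Y$ is a piecewise trivial fibration with fiber $\Aff^m$, by Totaro's argument \cite[proof of Lemma 4.4]{Gottsche}.

\begin{lem}\label{projective generators}
The group $\Ks{S}$ is spanned by the classes $[Y]$ of smooth connected varieties which are projective over $S$.
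\end{lem}

\begin{proof}
Let $M \subset \Ks{S}$ be the span of these classes. It is a $\Lambda$-submodule. By compactification, resolution of singularities, and induction on dimension, $M$ generates $\Kd{S}$ over $\ZZ[\tau]$. As $\tau^2 = (\tau + \LL)\tau - \tau\LL$, it follows that $\Kd{S} = M + \tau M$. Applying $\pi_1$ gives $\Ks{S} = M$.
\end{proof}

\begin{thm}[{cf.\ Theorem \ref{intro main}}]\label{relative}
Let $S$ be an equidimensional quasi-projective variety and let $m \geq 0$. Then the operation
\begin{align*}
    \Sym^m: \Kd{S} \rightarrow \Kd{\Sym^m S}
\end{align*}
maps $\Ks{S}$ into $\Ks{\Sym^m S}$ and commutes with $\DD$.
\end{thm}

\begin{proof}
Let $Y$ be smooth, connected, and projective over $S$. By Theorem \ref{smooth sym}, $\one_{\Sym^m Y} \in \Ks{\Sym^m Y}$ for every $m$. Pushing forward along the proper maps $\Sym^m Y \to \Sym^m S$ shows that $\lambda_t([Y]) \in \mathcal{A}^{\mathrm{spr}}$. By Lemma \ref{projective generators}, $\lambda_t$ maps all of $\Ks{S}$ into $\mathcal{A}^{\mathrm{spr}}$. This is the first assertion.

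Now let $\alpha = \beta + \tau\gamma$, with $\beta, \gamma \in \Ks{S}$. The coefficients of $\lambda_t(\beta)$ and $\lambda_t(\gamma)$ are fixed by $\DD$. Using \eqref{linearity} twice, we obtain
\begin{align*}
    \DD \lambda_t(\alpha) = \DD \big( \lambda_t(\beta) \, \lambda_{\tau t}(\gamma) \big) = \lambda_t(\beta) \, \lambda_{\LL t}(\gamma) = \lambda_t(\beta + \LL\gamma) = \lambda_t(\DD\alpha). \tag*{\qedhere}
\end{align*}
\end{proof}

Theorem \ref{intro main} is the case $S = \Spec k$.

\subsection{Singular Varieties}

\begin{proof}[Proof of Theorem \ref{intro sym}]
We have $\one_{\Sym^m X} = \Sym^m(\one_X)$. So if $X$ has $\DD$-singularities, then $\Sym^m X$ does too, by Theorem \ref{relative} with $S = X$.

Conversely, suppose that $k$ is algebraically closed and that $\Sym^m X$ has $\DD$-singularities. We need to show that $\delta(X,x) = 0$ at each singular point $x$. Let $U$ be a smooth irreducible open subset of $\Sym^{m-1} X$ consisting of cycles supported in the smooth locus of $X$. Let $w \in X \times U$ be the generic point of the fiber $U_{\kappa(x)}$ over $x$.

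A point of $X^m$ over $w$ has singular first coordinate and smooth remaining coordinates, so its stabilizer lies in $S_{m-1}$. By \eqref{completion}, the addition map $X \times U \to \Sym^m X$ induces an isomorphism of completed local rings at $w$. Hence $\delta(X \times U, w) = 0$. By Lemma \ref{invariance}(1) for the projection to $X$, this says that $\delta(X,x)$ vanishes after extension of scalars to the function field of $U_{\kappa(x)}$.

Spread out the finitely many relations which witness this vanishing over a dense open subset of $U_{\kappa(x)}$, keeping the bound on the dimensions of the fibers. This open subset has a $\kappa(x)$-point, because $U(k)$ is dense in $U_{\kappa(x)}$. Restricting the relations to that point gives $\delta(X,x) = 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

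\bibitem{BBS} A.~Bia{\l}ynicki-Birula and A.~J.~Sommese, \emph{Quotients by $\CC^*$ and $SL(2,\CC)$ actions}, Trans. Amer. Math. Soc. \textbf{279} (1983), 773--800.

\bibitem{Bittner} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. \textbf{140} (2004), 1011--1032.

\bibitem{Borisov} L.~Borisov, \emph{The class of the affine line is a zero divisor in the Grothendieck ring}, J. Algebraic Geom. \textbf{27} (2018), 203--209.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{Braden} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

\bibitem{Burke} A.~Burke, \emph{Involution on the graded Grothendieck ring of varieties and $\DD$-singularities}, arXiv:2508.17587 (2025).

\bibitem{ES} L.~Esser and F.~Scavia, \emph{Quotient singularities in the Grothendieck ring of varieties}, J. Algebraic Geom. \textbf{34} (2025).

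\bibitem{Gottsche} L.~G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. \textbf{8} (2001), 613--627.

\bibitem{HRV} T.~Hausel and F.~Rodriguez Villegas, \emph{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque \textbf{370} (2015), 113--156.

\bibitem{Hesselink} W.~H.~Hesselink, \emph{Concentration under actions of algebraic groups}, in S\'eminaire d'Alg\`ebre Paul Dubreil et Marie-Paule Malliavin, Lecture Notes in Math. \textbf{867}, Springer, 1981, 55--89.

\bibitem{Kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. \textbf{166}, Princeton University Press, 2007.

\bibitem{Milne} J.~S.~Milne, \emph{Algebraic groups}, Cambridge Stud. Adv. Math. \textbf{170}, Cambridge University Press, 2017.

\bibitem{NO} J.~Nicaise and J.~C.~Ottem, \emph{A refinement of the motivic volume, and specialization of birational types}, in Rationality of Varieties, Progr. Math. \textbf{342}, Birkh\"auser, 2021, 291--322.

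\bibitem{NS} J.~Nicaise and E.~Shinder, \emph{The motivic nearby fiber and degeneration of stable rationality}, Invent. Math. \textbf{217} (2019), 377--413.

\bibitem{Saltman} D.~J.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem{Shein} V.~Shein, \emph{Singularities of symmetric powers and irrationality of motivic zeta functions}, arXiv:2508.15065 (2025).

\bibitem{Steinberg} R.~Steinberg, \emph{Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. \textbf{112} (1964), 392--400.

\bibitem{Sumihiro} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem{Swan} R.~G.~Swan, \emph{Invariant rational functions and a problem of Steenrod}, Invent. Math. \textbf{7} (1969), 148--158.

\end{thebibliography}

\end{document}
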